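\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Synchronisation for diagonal groups]{Synchronisation for diagonal groups\\ with socle $\PSL_2(q)\times\PSL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Giudici, Lansdown and Royle showed, with the help of a computer, that the diagonal action of $\PSL_2(q)\times\PSL_2(q)$ is synchronising for $q=13$ and $q=17$, and they asked for which other $q\equiv 1\pmod 4$ this holds. We answer their question in characteristic three: a diagonal group with socle $\PSL_2(3^f)\times\PSL_2(3^f)$ is synchronising precisely when $f$ is even and at least $4$. We deduce this from a criterion valid in every odd characteristic. For $q\equiv1\pmod 4$ and $q\ne9$, synchronisation fails if and only if there is a translation plane of order $q^2$ whose spread set is the product of a set of scalars, closed under negation, and a subset of $\SL_2(q)$.
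\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A permutation group $G$ on a finite set $\Omega$ is \emph{synchronising} if, for each non-bijective map $\Omega\to\Omega$, the monoid generated by $G$ and this map contains a constant map. The notion comes from automata theory, and it belongs to the following hierarchy (see \cite{acs} and the recent survey \cite{cameron}):
\[\text{2-transitive}\implies\text{spreading}\implies\text{separating}\implies\text{synchronising}\implies\text{primitive}.\]
For primitive groups of diagonal type, a single question about this hierarchy is left. Bamberg, Freedman and Giudici \cite{bfg} proved that these groups are never spreading. Bray, Cai, Cameron, Spiga and Zhang \cite{bccsz} proved that they are separating whenever they are synchronising, and that in this case the socle is $T\times T$ for a non-abelian simple group $T$. The question is which groups $T$ occur.

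If $T$ has an exact factorisation into two proper subgroups, then $T\times T$ is not synchronising \cite[\S6.4]{acs}. This rules out $T=\PSL_2(q)$ when $q\not\equiv1\pmod4$ or $q\in\{5,29\}$. As far as we know, the only synchronising examples in the literature are given by the following theorem, together with their overgroups.

\begin{theorem}[{\cite[Theorem 1.1]{bglr}}]
\label{thm:known}
For $q=13$ and $q=17$, the diagonal action of $\PSL_2(q)\times\PSL_2(q)$ is synchronising.
\end{theorem}

The proof lists the invariant graphs that could obstruct synchronisation, and eliminates the difficult ones by clique searches and integer programming. Problem 1.3 of \cite{bglr} asks what happens for the remaining $q\equiv1\pmod4$. We solve this problem for all powers of $3$.

\begin{theorem}
\label{thm:three}
Let $T=\PSL_2(3^f)$ with $f\ge2$, and let $G$ be a group of diagonal type with socle $T\times T$. Then $G$ is synchronising if and only if $f$ is even and $f\ge4$.
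\end{theorem}

Most of our work does not depend on the characteristic, and it gives the following criterion. A set of permutations is \emph{sharply transitive} if, for any two points, exactly one of its members maps the first to the second.

\begin{theorem}
\label{thm:planes}
Let $T=\PSL_2(q)$, where $q\equiv1\pmod4$ and $q\ne9$. Then the following are equivalent.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item Some group of diagonal type with socle $T\times T$ is non-synchronising.
\item Every group of diagonal type with socle $T\times T$ is non-synchronising.
\item There are subsets $\widehat A\subseteq\SL_2(q)$ and $\widehat Z\subseteq\F_q^\times$, with $\widehat Z=-\widehat Z$, such that the set $\widehat Z\widehat A$ of matrices is sharply transitive on $\F_q^2\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The sharply transitive subsets of $\GL_2(q)$, with the zero matrix adjoined, are the spread sets of translation planes of order $q^2$. Thus Theorem~\ref{thm:planes} replaces the search through all invariant graphs by one question about such planes. It also accounts for the exceptions $q=5$ and $q=29$. Here (iii) is satisfied by $\SL_2(3)$ and $C_7\times\SL_2(5)$, the multiplicative groups of the irregular nearfields of orders $5^2$ and $29^2$. The value $q=9$ must be excluded, since we shall see that (ii) then holds while (iii) fails.

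We do not decide (iii) in characteristic at least five, so Problem 1.3 of \cite{bglr} remains open there, already for $q=25$. Bamberg and Mattheus \cite{bm} recently proved that $\SL_2(q)$ has no sharply transitive subset for $q\ge13$, which excludes $\widehat Z=\{\pm1\}$. Proposition~\ref{prop:parity} below excludes every $\widehat Z$ that contains equally many squares and non-squares.

Our proofs use no computer calculations. We begin, as in \cite{bglr}, with a clique and a coclique that are design-orthogonal. The main step is to use this orthogonality on individual matrix entries of the principal series representations, rather than on their characters. This yields tilings of a cyclic group, which allow us to move the coclique into a Borel subgroup. We then combine a congruence modulo $4$ with one modulo $3$. Modular obstructions to sharp transitivity go back to O'Nan \cite{onan} and M\"uller and Nagy \cite{mn}, and our use of cyclotomic polynomials is a standard device for tilings of cyclic groups (see \cite{cm}).

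\section{Background}
\label{sec:prel}

Let $T$ be a non-abelian finite simple group. Following \cite{bfg}, let $W(T)$ be the group of permutations of $T$ generated by the left and right multiplications, the automorphisms and inversion. The groups of diagonal type with socle $T\times T$ are those lying between $T\times T$ and $W(T)$.

For $S\subseteq T$, let $D(S)$ be the set of all conjugates of the elements $s^{-1}s'$, where $s$ and $s'$ are distinct members of $S$. This set is closed under inversion and contains each such $s's^{-1}$. It is unchanged when $S$ is replaced by a \emph{translate} $gSg'$.

\begin{defn}
A \emph{witness} in $T$ is a pair $(A,B)$ of subsets of $T$ such that $|A|,|B|>1$, $|A||B|=|T|$ and $D(A)\cap D(B)=\varnothing$.
\end{defn}

If $D(A)\cap D(B)=\varnothing$, then for each $g\in T$ the products $agb$, with $a\in A$ and $b\in B$, are distinct. For a witness, they therefore list each element of $T$ once.

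\begin{lemma}
\label{lem:witness}
If $T\times T$ is non-synchronising, then $T$ has a witness. If $(A,B)$ is a witness with $D(A)\cap D(B)^\tau=\varnothing$ for all $\tau\in\Aut(T)$, then $W(T)$ is non-synchronising.
\end{lemma}

\begin{proof}
By \cite[Corollary 4.5]{acs}, a transitive group is non-synchronising if and only if it preserves a graph, neither complete nor edgeless, with equal clique and chromatic numbers. Given such a graph for $T\times T$, let $A$ be a largest clique and $B$ a largest class in an optimal colouring. Then $D(A)\cap D(B)=\varnothing$, $1<|A|<|T|$ and $|A||B|\ge|T|$. As the products $ab$ are distinct, $(A,B)$ is a witness.

For the second statement, take the Cayley graph with connection set $\bigcup_\tau D(A)^\tau$. It is preserved by $W(T)$, the set $A$ is a clique, and the cocliques $aB$ with $a\in A$ partition $T$.
\end{proof}

For a representation $\rho$ of $T$ with character $\chi$, put $\rho(S):=\sum_{s\in S}\rho(s)$ and $\chi(S):=\sum_{s\in S}\chi(s)$. We say that $S$ \emph{annihilates} $\chi$ if $\rho(S)=0$. Every translate $S'$ of $S$ then annihilates $\chi$, and in particular $\chi(S')=0$. Taking $\rho$ to be unitary, we see that
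\begin{equation}
\label{eq:norm}
N_\chi(S):=\sum_{s,s'\in S}\chi(s^{-1}s')=\tr\big(\rho(S)^*\rho(S)\big)\ge0,
\end{equation}
with equality exactly when $S$ annihilates $\chi$. The next lemma is a form of Delsarte's design-orthogonality (see \cite[\S2.2]{bglr}).

\begin{lemma}
\label{lem:orth}
If $(A,B)$ is a witness, then each nontrivial irreducible character of $T$ is annihilated by $A$ or by $B$.
\end{lemma}

\begin{proof}
For the corresponding representation $\rho$, we have $\rho(A)\rho(g)\rho(B)=\rho(T)=0$ for all $g\in T$. The matrices $\rho(g)$ span the full matrix algebra, so $\rho(A)=0$ or $\rho(B)=0$.
\end{proof}

From now until the proofs of the two main theorems, we assume that $q\equiv1\pmod4$, and we write
\[T:=\PSL_2(q),\qquad m:=(q-1)/2,\qquad n:=(q+1)/2,\qquad H:=\F_q^\times/\{\pm1\}.\]
Thus $|T|=qm(q+1)$, the group $H$ is cyclic of even order $m$, and $n$ is odd. Let $\eps$ be the quadratic character of $\F_q$, with $\eps(0)=0$. We also regard $\eps$ as a character of $H$, and denote its kernel by $H_0$.

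Represent the points of the projective line by the vectors $v_i:=(1,i)$, for $i\in\F_q$, and $v_\infty:=(0,1)$. For $g\in T$, the equation $v_ig=\lambda(i,g)v_{ig}$ defines an element $\lambda(i,g)$ of $H$. A non-identity element $g$ is \emph{non-split}, \emph{unipotent} or \emph{split} according as it fixes $0$, $1$ or $2$ points. There are two classes of unipotent elements. If $g$ is split, then the values of $\lambda(i,g)$ at its fixed points are $h$ and $h^{-1}$ for some $h\ne1$. We call these its \emph{eigenvalues}, and they determine its class. Finally, $T$ has a cyclic subgroup $K$ of order $n$ such that the non-split classes meet $K$ precisely in the sets $\{w,w^{-1}\}$ with $w\ne1$. We write $u(S)$, $s(S)$ and $t(S)$ for the numbers of unipotent, split and non-split elements in a set $S$.

Table~\ref{table:chars} gives the character values that we need (see \cite[\S38]{dornhoff}). There, $\theta$ is a character of $H$, $\varphi$ is a nontrivial character of $K$, and $\eta$ equals $1$ on one unipotent class and $-1$ on the other. All of these characters are irreducible, except that $\chi_1=1+\St$ and $\chi_\eps=\xi_++\xi_-$.

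\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Characters of $\PSL_2(q)$ for $q\equiv1\pmod4$.}
\label{table:chars}
\begin{tabular}{ccccc}
\hline
 & $1$ & unipotent & split, eigenvalues $h^{\pm1}$ & $w\in K\setminus\{1\}$\\
\hline
$\St$ & $q$ & $0$ & $1$ & $-1$\\
$\chi_\theta$ & $q+1$ & $1$ & $\theta(h)+\theta(h)^{-1}$ & $0$\\
$\xi_\pm$ & $n$ & $(1\pm\eta\sqrt q)/2$ & $\eps(h)$ & $0$\\
$\psi_\varphi$ & $q-1$ & $-1$ & $0$ & $-\varphi(w)-\varphi(w)^{-1}$\\
\hline
\end{tabular}
\end{table}

The \emph{fibres} of a subset $S$ of $T$ are the elements
\[S_{ij}:=\sum_{g\in S,\ ig=j}\lambda(i,g)\]
of the group ring $\mathbb ZH$, where $i$ and $j$ are points of the projective line. We identify a subset of $H$ with the sum of its elements, and write $|\alpha|$ for the sum of the coefficients of $\alpha\in\mathbb ZH$. Translating $S$ permutes its fibres and multiplies them by elements of $H$.

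Suppose that distinct elements $g,g'\in S$ both map $i$ to $j$. Then $g'g^{-1}$ is unipotent if $\lambda(i,g)=\lambda(i,g')$, and is otherwise split with eigenvalue $\lambda(i,g')/\lambda(i,g)$. Every unipotent or split class in $D(S)$ arises in this way. In particular, $D(S)$ contains a unipotent element if and only if some fibre of $S$ has a coefficient greater than $1$. If $1\in S$, then counting fixed points shows that
\begin{equation}
\label{eq:diag}
\sum_iS_{ii}\ \text{ has identity coefficient } q+1+u(S),\quad\text{and}\quad\sum_i|S_{ii}|=q+1+u(S)+2s(S).
\end{equation}

The character $\chi_\theta$ is afforded by the monomial representation $R_\theta$ in which $R_\theta(g)$ has $(i,ig)$-entry $\theta(\lambda(i,g))$. Hence $R_\theta(S)$ has $(i,j)$-entry $\theta(S_{ij})$, and $S$ annihilates $\chi_\theta$ exactly when $\theta$ vanishes on every fibre of $S$. If $S$ annihilates $\St$, then $R_1(S)$ is a multiple of the all-ones matrix $J$, so $|S_{ij}|=|S|/(q+1)$ for all $i$ and $j$.

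\begin{lemma}
\label{lem:spread}
Let $A\subseteq T$ and $Z\subseteq H$ have full preimages $\widehat A\subseteq\SL_2(q)$ and $\widehat Z\subseteq\F_q^\times$. Then $\widehat Z\widehat A$ is sharply transitive on $\F_q^2\setminus\{0\}$ if and only if $\alpha Z=H$ in $\mathbb ZH$ for every fibre $\alpha$ of $A$.
\end{lemma}

\begin{proof}
Taking determinants shows that the pairs of opposite matrices in $\widehat Z\widehat A$ correspond bijectively to the elements of $Z\times A$. Thus, for $c\in\F_q^\times$, the number of matrices in $\widehat Z\widehat A$ that map $v_i$ to $cv_j$ is the coefficient of $\pm c$ in $A_{ij}Z$.
\end{proof}

Our last lemma concerns the Paley conference matrix $C$, with entries $C_{ij}:=\eps(\det(v_i,v_j))$.

\begin{lemma}
\label{lem:paley}
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item Each $R_\eps(g)$ commutes with $C$, and $\tr(R_\eps(g)C)=0$ unless $g$ is unipotent.
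\item If a matrix $E$ of odd integers commutes with $C$, then $\tr E+\tr(EC)\equiv0\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\SL_2(q)$ preserves the determinant form, $R_\eps(g)CR_\eps(g)^{\mathsf T}=C$. Since $R_\eps(g)$ is orthogonal, it commutes with $C$. Moreover, $\tr(R_\eps(g)C)=\sum_i\eps(\det(v_ig,v_i))$. If $g$ is not unipotent, then the binary quadratic form $v\mapsto\det(vg,v)$ is zero or non-degenerate, and in both cases this sum is zero. This proves (i).

For (ii), write $E=J+2F$. The matrix $C$ is symmetric, one of its row sums is $q$, and the others are $1$. Therefore $2(CF-FC)=JC-CJ\equiv0\pmod4$. As $I+C\equiv J\pmod2$, we obtain $JF\equiv FJ\pmod2$. So the $q+1$ row sums of $F$ all have the same parity, and $\tr(FJ)$ is even. Hence
\[\tr(E(I+C))\equiv\tr(J(I+C))+2\tr(FJ)\equiv3q+1\equiv0\pmod4.\qedhere\]
\end{proof}

\section{Witnesses in $\PSL_2(q)$ and groups of diagonal type}
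\label{sec:main}

In the first three results of this section, $(A,B)$ is a witness in $T$. By Lemma~\ref{lem:orth}, we may order the pair so that $A$ annihilates $\St$. Every fibre $\alpha$ of $A$ then satisfies $|\alpha|=|A|/(q+1)$.

\begin{lemma}
\label{lem:fibres}
Let $\alpha$ be a fibre of $A$ and $\beta$ a fibre of $B$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item The products $hh'$, with $h$ in the support of $\alpha$ and $h'$ in the support of $\beta$, are distinct.
\item The coefficient of $h\in H$ in $\alpha\beta$ is $\big(|\alpha||\beta|+\eps(h)\eps(\alpha)\eps(\beta)\big)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_1h_1'=h_2h_2'$ with $h_1\ne h_2$, then $D(A)$ and $D(B)$ both contain the split class with eigenvalue $h_1/h_2=h_2'/h_1'$. This is impossible, so (i) holds. If $\theta\notin\{1,\eps\}$, then $\chi_\theta$ is irreducible, and Lemma~\ref{lem:orth} gives $\theta(\alpha)\theta(\beta)=0$. Now (ii) follows by Fourier inversion on $H$.
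\end{proof}

We first show that the two unipotent classes cannot be shared out between $A$ and $B$.

\begin{proposition}
\label{prop:unipotent}
If $D(A)$ and $D(B)$ both contain unipotent elements, then $q=9$.
\end{proposition}

\begin{proof}
Each of $D(A)$ and $D(B)$ contains exactly one unipotent class. Choose the notation so that $\eta=1$ on the class in $D(A)$. By Table~\ref{table:chars}, $N_{\xi_+}(A)>N_{\xi_-}(A)$ and $N_{\xi_-}(B)>N_{\xi_+}(B)$. It follows from \eqref{eq:norm} and Lemma~\ref{lem:orth} that $A$ annihilates $\xi_-$ but not $\xi_+$, while $B$ annihilates $\xi_+$ but not $\xi_-$. Consequently
\begin{equation}
\label{eq:weil}
\sum_i\eps(S_{ii})=\chi_\eps(S)=u(S)\sqrt q
\end{equation}
whenever $S$ is a translate of $A$ or $B$ that contains $1$. We translate the two sets so that $1\in A\cap B$ and $u(A)>0$. Then \eqref{eq:weil} shows that $r:=\sqrt q$ is an integer.

\emph{Step 1: the shape of the fibres.} We claim that there are positive integers $x$ and $y$, with $2xy=m$, such that the following holds. On each coset of $H_0$, a fibre of $A$ is an integer multiple (possibly zero) of a set of size $x$, and a fibre of $B$ is an integer multiple of a set of size $y$.

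Let $\alpha$ and $\beta$ be nonzero fibres of $A$ and $B$. By Lemma~\ref{lem:fibres}, the product of nonzero coefficients of $\alpha$ at $h$ and of $\beta$ at $h'$ depends only on $\eps(hh')$. So the nonzero coefficients of each fibre are constant on each coset. Call a nonzero fibre \emph{pure} if its support lies in one coset. If neither $\alpha$ nor $\beta$ is pure, then their coefficients $\mu_0,\mu_1$ and $\nu_0,\nu_1$ on the two cosets satisfy $\mu_0\nu_0=\mu_1\nu_1$ and $\mu_0\nu_1=\mu_1\nu_0$. In this case $\mu_0=\mu_1$ and $\nu_0=\nu_1$, so $\alpha\beta$ is a multiple of $H$ and $\eps(\alpha)\eps(\beta)=0$.

Neither set annihilates $\chi_\eps$, so there are fibres $\alpha_0$ of $A$ and $\beta_0$ of $B$ with $\eps(\alpha_0)\eps(\beta_0)\ne0$. One of them is pure. As the claim is symmetric, we may suppose that $\beta_0$ is pure, with support of size $y$. By Lemma~\ref{lem:fibres}, the support of each fibre of $A$ meets each coset in $0$ or $x:=m/(2y)$ elements. If $\alpha_0$ is pure, then the same reasoning applies to the fibres of $B$. Otherwise, the two coefficients of $\alpha_0$ differ, since $\eps(\alpha_0)\ne0$. Every nonzero fibre of $B$ is then pure, and Lemma~\ref{lem:fibres} shows that its support has size $y$. This proves the claim.

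Thus $|A|=(q+1)xM$ for a positive integer $M$, and $|B|=2qy/M$. Since $y$ divides $\sum_j|B_{\infty j}|=|B|$, we see that $M$ divides $2q$.

\emph{Step 2: counting in $A$.} Let $\mu_i$ be the identity coefficient of $A_{ii}$. Then $\mu_i\le M$ and $\eps(A_{ii})=x(2\mu_i-M)$. Put $e:=2x-r$, an odd integer. From \eqref{eq:diag} and \eqref{eq:weil}, we obtain
\begin{equation}
\label{eq:A}
e\,u(A)=x(M-2)(q+1).
\end{equation}
As $0<u(A)\le(M-1)(q+1)$ and $e\ne0$, it follows that
\begin{equation}
\label{eq:Abound}
M\ge3,\qquad e>0,\qquad x(M-2)\le(M-1)e.
\end{equation}
Since $4xy=r^2-1$ and $2x\ge r+1$, we have $2y\le r-1$. Also, $e$ is coprime to $x$ and to $2r$, and
\begin{equation}
\label{eq:e}
2ye=r^2-2ry-1,\quad\text{so that}\quad q+1=2r(r-y)-2ye.
\end{equation}
Therefore \eqref{eq:A} implies that
\[k:=(M-2)(r-y)/e\]
is a positive integer.

\emph{Step 3: counting in $B$.} Write $u:=u(B)$ and $s:=s(B)$, and let $\nu_i$ be the identity coefficient of $B_{ii}$. Then $\eps(B_{ii})\le y\nu_i$ and $|B_{ii}|+\eps(B_{ii})=2y\nu_i$. Summing over $i$, and using \eqref{eq:diag} and \eqref{eq:weil}, gives
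\[u\le\frac{y(q+1)}{r-y}\qquad\text{and}\qquad 2(u+s)=(2y-1)(q+1)-(r-2y-1)u.\]
As $r-2y-1\ge0$, we get $2(u+s)\ge(q+1)\big(r(y-1)+2y\big)/(r-y)$. On the other hand, $u+s<|B|=2qy/M$. Hence
\begin{equation}
\label{eq:B}
M\big(r(y-1)+2y\big)<4y(r-y).
\end{equation}

\emph{Step 4: solving the conditions.} Suppose first that $y=1$. Then $2e=(r-1)^2-2$, so the odd number $e$ is coprime to $r-1$, and therefore divides $M-2$. By \eqref{eq:B}, $e\le M-2<2r-4$. Thus $r^2-6r+7<0$, and $r=3$.

Next, suppose that $y\ge2$ and $M=3$. Then $r$ is a power of $3$, and $r\ge9$ because $r>2y$. By \eqref{eq:Abound}, $k<2x/e\le4$. Reducing $2y(r-y)=k(r^2-2ry-1)$ modulo $r$ gives $k\equiv2y^2\pmod r$. Neither $1$ nor $3$ is twice a square modulo $9$, so $k=2$ and $y\equiv\pm1\pmod r$. This contradicts $2\le y<r/2$.

Since $4$ does not divide $2q$, the only remaining case is $y\ge2$ and $M\ge5$. From $k\ge1$ and \eqref{eq:e}, we find that $r<2y(M-1)$. In addition, \eqref{eq:B} can be written as $r\big(M-(M-4)y\big)>2y(M+2y)$. Together these yield
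\[(M-1)\big(M-(M-4)y\big)>M+2y.\]
For $M\ge6$, the left side is at most $10$ and the right side is at least $10$. So $M=5$, which forces $y=2$. The two bounds on $r$ now read $12<r<16$. This is impossible, because $M=5$ requires $r$ to be a power of $5$.
\end{proof}

\begin{proposition}
\label{prop:tiling}
If $q\ne9$, then there is a subset $Z$ of $H$ such that $\alpha Z=H$ for every fibre $\alpha$ of $A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:unipotent}, there is a set $S\in\{A,B\}$ for which $D(S)$ has no unipotent elements. Then $N_{\xi_+}(S)=N_{\xi_-}(S)$, so $S$ annihilates both or neither of $\xi_+$ and $\xi_-$. By Lemma~\ref{lem:orth}, one of $A$ and $B$ annihilates $\chi_\eps$. Hence every product $\alpha\beta$ in Lemma~\ref{lem:fibres} is a multiple of $H$.

Let $Z$ be the support of a nonzero fibre of $B$, and put $y:=|Z|$. By Lemma~\ref{lem:fibres}(i), each fibre of $A$ has the form $\mu Y$, where $\mu$ is a positive integer and $Y$ is a set with $YZ=H$. Since $|Y|=m/y$ and $\mu|Y|=|A|/(q+1)$, the integer $\mu$ is the same for all fibres. In turn, the support of every nonzero fibre of $B$ has size $y$. Moreover, $|B|=|T|/|A|=qy/\mu$. We must show that $\mu=1$.

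Suppose that $\mu>1$. Then $D(A)$ contains unipotent elements, so $D(B)$ does not, and each nonzero fibre of $B$ is a set of size $y$. Thus $y$ divides $|B|$, whence $\mu$ divides $q$ and $\mu\ge3$. Translate the sets so that $1\in A\cap B$. By \eqref{eq:diag},
\begin{equation}
\label{eq:t}
t(B)=\frac{qy}{\mu}-1-\frac{(q+1)(y-1)}2\le\frac q3-1.
\end{equation}
Therefore $\psi_\varphi(B)\ge q-1-2t(B)>0$ for all $\varphi\ne1$, and so $A$ annihilates every $\psi_\varphi$.

For $w\in K\setminus\{1\}$, let $c(w)$ be the number of elements of $A$ conjugate to $w$, and put $c(1):=u(A)-(q-1)$. By Table~\ref{table:chars}, $\sum_{w\in K}c(w)\varphi(w)=-\psi_\varphi(A)=0$ for all $\varphi\ne1$, so $c$ is constant. The constant is positive, because $0=\St(A)=q+s(A)-t(A)$. Hence $D(A)$ contains every non-split element, and $t(B)=0$.

For $y=1$, this gives $|B|=1$, which is not allowed. For $y\ge3$, the expression for $t(B)$ in \eqref{eq:t} is negative. For $y=2$, we obtain $4q=\mu(q+3)$, so $\mu=3$ and $q=9$, a contradiction.
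\end{proof}

The next proposition restricts the sets that Proposition~\ref{prop:tiling} provides. Its case $Z=H$ is the known fact, used in \cite{bglr} for $q=13$, that no subset of $T$ is sharply transitive on the projective line.

\begin{proposition}
\label{prop:parity}
Let $A\subseteq T$ and $Z\subseteq H$, and suppose that $\alpha Z=H$ for every fibre $\alpha$ of $A$. Then $\eps(Z)\ne0$, and $A$ annihilates $\chi_\eps$.
\end{proposition}

\begin{proof}
Since $\eps(\alpha)\eps(Z)=0$ for every fibre $\alpha$, the second assertion follows from the first. Suppose that $\eps(Z)=0$. We may assume that $1\in A$. Each fibre of $A$ is a set of size $x:=m/|Z|$, so $A$ has no unipotent elements.

Choose a generator $X$ of $H$, and view $Z$ and the fibres as integer polynomials in $X$ of degree less than $m$. Let $2^c$ be the largest power of $2$ dividing $m$. For $1\le j\le c$, let $\zeta_j$ be a primitive $2^j$-th root of unity, whose minimal polynomial is $P_j:=1+X^{2^{j-1}}$. Put
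\[L:=\{j\mid1\le j\le c,\ Z(\zeta_j)\ne0\}\qquad\text{and}\qquad\ell:=|L|.\]
Our supposition says that $1\notin L$. The polynomial $Z$ is divisible by $\prod_{j\notin L}P_j$, and each fibre $\alpha$ can be written as $\alpha'\prod_{j\in L}P_j$ with $\alpha'\in\mathbb Z[X]$. Evaluating at $1$, and using $x|Z|=m$, we see that $\alpha'(1)=x/2^\ell$ is odd. So $\alpha'(-1)$ is odd as well. As $P_j(-1)=2$ for $j\ge2$, we have $\eps(\alpha)=2^\ell\alpha'(-1)$. Thus $E:=2^{-\ell}R_\eps(A)$ is a matrix of odd integers. By Lemma~\ref{lem:paley}(i), $E$ commutes with $C$ and $\tr(EC)=0$. Lemma~\ref{lem:paley}(ii) now gives
\begin{equation}
\label{eq:mod4}
\tr E\equiv0\pmod4.
\end{equation}

We compute this trace in a second way. For each split $a\in A$, choose an integer $d_a$ such that $a$ has eigenvalues $X^{\pm d_a}$. There is a polynomial $F$ with integer coefficients such that
\[F(z+z^{-1})=q+1+\sum_a\big(z^{d_a}+z^{-d_a}\big)\]
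for all nonzero complex numbers $z$. When $z=\theta(X)$, this equals $\chi_\theta(A)$. So $F$ vanishes at $\zeta_j+\zeta_j^{-1}$ for each $j\in L$. The minimal polynomial $Q_j$ of this number is given by $Q_j(z+z^{-1})=z^{2^{j-2}}+z^{-2^{j-2}}$, and thus $Q_j(2)=2$ and $Q_j(-2)=\pm2$. Write $F=F_1\prod_{j\in L}Q_j$, where $F_1$ has integer coefficients. Since $F(2)=\chi_1(A)=(q+1)x$, we obtain
\[\pm\tr E=F_1(-2)\equiv F_1(2)=(q+1)x/2^\ell\equiv2\pmod4.\]
This contradicts \eqref{eq:mod4}.
\end{proof}

The following result is the only one that needs characteristic three.

\begin{proposition}
\label{prop:brauer}
Let $q=3^f$ with $f$ even. If a subset $S$ of $T$ annihilates $\chi_\eps$, then $3$ divides $|S|$.
\end{proposition}

\begin{proof}
We show that the reduction modulo $3$ of the integral representation $R_\eps$ has a trivial composition factor. This is enough, since the sum of the elements of $S$ acts on such a factor both as $0$ and as $|S|$.

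Let $V_0,\dots,V_{f-1}$ be the Frobenius twists of the natural module of $\SL_2(q)$ over $\overline{\F}_3$. Let $V$ be the direct sum of the modules $\bigotimes_{i\in I}V_i$, taken over all subsets $I$ of $\{0,\dots,f-1\}$ of even size. Then $V$ is a $T$-module, and $I=\varnothing$ gives a trivial summand. Consider a $3$-regular element of $\SL_2(q)$ whose eigenvalues lift to the complex roots of unity $z^{\pm1}$. On this element, the Brauer character of $V$ takes the value $(P(z)+P(-z))/2$, where
\[P(z):=\prod_{i=0}^{f-1}\big(z^{-3^i}+1+z^{3^i}\big)=\sum_{j=-m}^mz^j.\]
If $z=\pm1$, then this value is $n$. If $z\ne\pm1$ and $z^{q-1}=1$, then $P(z)=P(-z)=z^m$, as $m$ is even, and so the value is the quadratic character of the eigenvalue. If $z\ne\pm1$ and $z^{q+1}=1$, then $P(z)=-z^n$ and $P(-z)=z^n$, as $n$ is odd, and so the value is $0$. By Table~\ref{table:chars}, the Brauer character of $V\oplus V$ agrees with $\chi_\eps$ on all $3$-regular elements. Hence $V\oplus V$ and the reduction of $R_\eps$ have the same composition factors.
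\end{proof}

We can now prove the two theorems stated in \S\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Clearly (ii) implies (i). Subgroups of non-synchronising groups are non-synchronising, so if (i) holds, then $T$ has a witness by Lemma~\ref{lem:witness}. Proposition~\ref{prop:tiling} and Lemma~\ref{lem:spread} then give (iii).

Assume (iii). We may close $\widehat A$ under negation without changing $\widehat Z\widehat A$. By Lemma~\ref{lem:spread}, the images $A\subseteq T$ and $Z\subseteq H$ satisfy $\alpha Z=H$ for each fibre $\alpha$ of $A$. Let
\[B:=\{g\in T\mid\infty g=\infty,\ \lambda(\infty,g)\in Z\}.\]
Then $|A|=(q+1)m/|Z|>1$ and $|B|=q|Z|>1$, so $|A||B|=|T|$.

Let $\tau\in\Aut(T)$. Then $\tau$ preserves the set of unipotent elements, and it raises the eigenvalues of split elements to the power $k$, for some power $k$ of the characteristic. Put $Z':=\{z^k\mid z\in Z\}$. Each element of $D(B)^\tau$ is unipotent, or is split with an eigenvalue that is a quotient of two elements of $Z'$. As $k$ is coprime to $m$, the number $\theta(Z')$ is a Galois conjugate of $\theta(Z)$ for every $\theta$. Hence $\alpha Z'=H$ for each fibre $\alpha$ of $A$. Thus $\alpha$ is a set, and no quotient of two distinct elements of $\alpha$ is a quotient of elements of $Z'$. So $D(A)\cap D(B)^\tau=\varnothing$. By Lemma~\ref{lem:witness}, $W(T)$ is non-synchronising, and (ii) follows.
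\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $q:=3^f$. Let $f$ be even and at least $4$, and suppose that $T$ has a witness $(A,B)$, ordered so that $A$ annihilates $\St$. By Proposition~\ref{prop:tiling}, there is a set $Z$ with $\alpha Z=H$ for all fibres $\alpha$ of $A$. In particular, $|A|$ divides $(q+1)m$, so $|A|$ is coprime to $3$. However, $A$ annihilates $\chi_\eps$ by Proposition~\ref{prop:parity}, which contradicts Proposition~\ref{prop:brauer}. So $T$ has no witness. By Lemma~\ref{lem:witness}, $T\times T$ is synchronising, and hence so is $G$.

In the other cases, we give a witness $(A,B)$ such that no element of $D(A)$ has the same order as an element of $D(B)$. Lemma~\ref{lem:witness} then shows that $W(T)$, and thus $G$, is non-synchronising. If $f$ is odd, then $q\equiv3\pmod4$. Here we take a dihedral subgroup of order $q+1$ and a Borel subgroup, whose order $q(q-1)/2$ is coprime to $q+1$. If $f=2$, then $T\cong A_6$, and we use the pair from \cite[Proposition 2.3]{bglr}. It consists of a point stabiliser $A_5$ and the set
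\[\{1,\ (1\,2)(3\,4\,5\,6),\ (1\,3)(2\,4\,6\,5),\ (1\,4)(2\,5\,3\,6),\ (1\,5)(2\,6\,4\,3),\ (1\,6)(2\,3\,5\,4)\}.\]
Every quotient of two distinct members of this set has order $4$, while $A_5$ has no element of order $4$.
\end{proof}

\begin{remark}
If a set $S\subseteq T$ is sharply transitive on the cosets of a proper nontrivial subgroup $L$, then $(S,L)$ is a witness. So the proof above also shows that, for $k\ge2$, the regular action is the only faithful transitive action of $\PSL_2(9^k)$ that has a sharply transitive subset. In particular, $\PSL_2(9^k)$ is not the right multiplication group of any non-associative loop.
\end{remark}

\end{document}
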